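# Random key predistribution and independent percolation have the same connectivity probability on every graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give each vertex of a graph $\Gamma$ on $n$ vertices $k\ge2$ random keys from a pool of $m$, and keep the edges whose ends share a key. We prove that if $m\ge\sqrt n\,(\log n)^{A}$ for a suitable absolute constant $A$, then for every $\Gamma$ the probability that the result is connected is within $1/\log n$ of the corresponding probability for independent bond percolation. The exponent $1/2$ is best possible. For $k\ge(\log n)^A$ no condition on $m$ is needed. As one consequence, we obtain the limiting connectivity probability for random key graphs on random geometric graphs throughout this range, addressing a question of Penrose.

## 1. Introduction

In the scheme of Eschenauer and Gligor [3], each of $n$ sensors independently receives a uniformly random $k$-subset of a pool of $m$ keys. Let $\Gamma$ be the graph of pairs of sensors that are physically able to communicate. The secure network $\Gamma(m,k)$ consists of the edges of $\Gamma$ whose ends share a key. Each edge survives with probability
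$$p=1-\binom{m-k}{k}\Big/\binom mk ,$$
but the edges are dependent.

Eschenauer and Gligor chose parameters as if the edges were independent. This amounts to replacing $\Gamma(m,k)$ by bond percolation $\Gamma_p$, which keeps each edge independently with probability $p$. Blackburn and Gerke [2] pointed out that this needs justification, since the two models can behave very differently.

### Previous results

The known sharp results treat one family of graphs $\Gamma$ at a time.

* **Complete graphs.** Here $\Gamma(m,k)$ is the uniform random intersection graph. Blackburn and Gerke [2] located its connectivity threshold in most ranges and conjectured a sharp form. This was proved by Rybarczyk [11], and for $m=\Omega(n)$ by Yağan and Makowski [14].
* **Erdős–Rényi graphs.** Following Yağan [13], Zhao, Yağan and Gligor [15] found the limiting connectivity probability when $m=\Omega(n)$ and $k=o(m)$.
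* **Random geometric graphs.** The threshold was found up to constant factors in [7, 8]. Zhao, Yağan and Gligor [16] proved zero–one laws. On the torus they require $k\ge\log n/\log\log n$, and on the square their conditions force $k\ge n^{\Omega(1)}$ and $m\ge n^{1+\Omega(1)}$. Penrose [10] found the limiting probability for independent edges and asked for an extension to random key graphs.

There is also a one-sided coupling with $\Gamma_{(1-o(1))p}$ when $\log n\ll k\ll\min(\sqrt m,m/n)$; see [17, Lemma 5], which builds on [12]. It does not cover small key rings, or pools of size $O(n)$.

### New results

We prove a two-sided comparison with no hypothesis on $\Gamma$ and no change in $p$. In particular, it applies inside the critical window.

**Theorem 1.** *There is an absolute constant $A$ such that the following holds for all sufficiently large $n$. Let $2\le k\le m$, and suppose that*
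$$m\ge\sqrt n\,(\log n)^A\qquad\text{or}\qquad k\ge(\log n)^A.\tag{1}$$
*Then every graph $\Gamma$ on $n$ vertices satisfies*
$$\big|\mathbb P(\Gamma(m,k)\text{ is connected})-\mathbb P(\Gamma_p\text{ is connected})\big|\le\frac1{\log n}.$$

The proof gives $A=560$; we have not optimised this. The assumption $k\ge2$ is necessary, as $\Gamma=K_n$ with $k=1$ and $m=\lfloor n/(2\log n)\rfloor$ shows. The case $k=2$ of the next result shows that $\sqrt n$ cannot be replaced by a smaller power of $n$.

**Proposition 2.** *Fix $k\ge2$ and let $m\to\infty$ with $m=o(n^{1/k})$. There are graphs $\Gamma$ on $n$ vertices such that, with probability tending to $1$, $\Gamma(m,k)$ is connected and $\Gamma_p$ is disconnected.*

By conditioning, Theorem 1 also applies to any random $\Gamma$ independent of the keys. Known results on percolation therefore transfer directly.

**Corollary 3.** *Assume $k\ge2$ and (1).*

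(a) *Fix $d\ge2$. Let $\Gamma$ be the geometric graph of radius $r$ on $n$ independent uniform points of $[0,1]^d$. Uniformly in $r,k,m$,*
$$\mathbb P(\Gamma(m,k)\text{ is connected})=\exp\Big(-n\int_{[0,1]^d}e^{-np\operatorname{vol}(B(x,r)\cap[0,1]^d)}\,dx\Big)+o(1).$$

(b) *If $\Gamma$ is $\lambda$-edge-connected and $\lambda k^2/m-2\log n\to\infty$, then $\Gamma(m,k)$ is connected with probability tending to $1$.*

(c) *For large $n$, every $\Gamma$ and every $m'\ge m$,*
$$\mathbb P(\Gamma(m',k)\text{ is connected})\le\mathbb P(\Gamma(m,k)\text{ is connected})+2/\log n.$$

*Proof.* Penrose [10, Theorems 2.1 and 2.2] proves the formula in (a) for $\Gamma_p$, uniformly in $r$ and $p$. In (b), $\Gamma_p$ is disconnected with probability at most $n^2(1-p)^\lambda$ by [6, 9], and $1-p\le e^{-k^2/m}$. Part (c) holds because $p$ is non-increasing in $m$. ∎

Part (c) is an approximate answer to the monotonicity question that ends [2], for arbitrary $\Gamma$.

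### Method

We gradually block key edges while adding independent edges, and compare the two pivotal intensities, in the spirit of Aizenman and Grimmett [1]. Both intensities concern configurations with exactly two components. We control the cut between these components in three ways.

1. The random contraction process (compare [6, 9]) bounds the size of the cut in any graph.
2. Erasing a tiny random proportion of the keys shows that dense cuts are unlikely.
3. A counting argument shows that vertices carrying a substantial part of the cut are unlikely to have exceptional keys. Only this step needs $k\ge2$ and the factor $\sqrt n$.

## 2. Cuts in independent percolation

Write $\ell=\log n$ and $L=\ell^8$. Throughout, $n$ is large and implicit constants are absolute. A quantity is *negligible* if it is $n^{-\omega(1)}$, uniformly in all other parameters. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability.

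**Lemma 4.** *In a multigraph on at most $n$ vertices with finite weights $w_e\ge0$, open each edge independently with probability $1-e^{-w_e}$. Let $N$ be the number of components, and let $R$ be the total weight of edges joining different components. Then $R\le LN$ w.o.p.*

*Proof.* Open each edge $e$ at an independent exponential time of rate $w_e$, and define $N_t,R_t$ at time $t\in[0,1]$. Both are non-increasing, and $N_t$ drops by one at rate $R_t$. We show that, for each integer $r\ge\ell^2$,
$$\mathbb P(N_1\le r/4,\ R_1>r\ell^5)\le3e^{-r/6}.$$
The lemma follows by a union bound over $r$, applied with $r=4\max(N_1,\lceil\ell^2\rceil)$.

Let $w(C)$ be the weight leaving a component $C$. Let $\tau$ be the first time $t<1$ at which
$$\sum_Ce^{-(1-t)w(C)}\ge r,$$
with $\tau=\infty$ if there is none.

Suppose that $\tau<1$, and condition on the process up to $\tau$. For each current component $C$, let $I_C$ indicate that no edge leaving $C$ opens by time $1$. Then $\sum_C\mathbb EI_C\ge r$, and each remaining clock influences at most two indicators. Finner's inequality [4] states that $\mathbb E\prod f_i\le\prod\|f_i\|_2$ when each independent variable influences at most two of the $f_i$. Hence
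$$\mathbb Ee^{-\sum I_C}\le\prod_C(\mathbb Ee^{-2I_C})^{1/2}\le e^{-(1-e^{-2})r/2}.$$
As $N_1\ge\sum I_C$, we obtain $\mathbb P(\tau<1,\ N_1\le r/4)\le e^{-r/6}$.

Put $a_j=\frac j2\log(j/r)$. Before $\tau$, Jensen's inequality gives $R_t\ge a_{N_t}/(1-t)$. Define $\phi(j)=\sum_{3r<i\le j}1/a_i$, so that $\phi(n)\le2\log\ell$, and let
$$M_t=e^{r\phi(N_t)}(1-t)^{-r/2}.$$
If $t<\tau$ and $N_t=j>3r$, then $a_j\ge r$, and the drift of $M_t$ divided by $M_t$ is
$$R_t(e^{-r/a_j}-1)+\frac r{2(1-t)}\le-\frac{a_j}{1-t}\cdot\frac r{2a_j}+\frac r{2(1-t)}=0.$$
Thus $M$, stopped at $\tau$ or when $N_t\le3r$, is a supermartingale with $M_0\le\ell^{2r}$. With $t_*=1-e^{-2}\ell^{-4}$, Markov's inequality gives
$$\mathbb P(\tau>t_*,\ N_{t_*}>3r)\le e^{-r}.$$

Finally, suppose that $N_{t_*}\le3r$ and $R_1>r\ell^5$. Then at most $3r$ mergers occur in $[t_*,1]$, although their rate exceeds $r\ell^5$ throughout. This has probability at most $\mathbb P(\mathrm{Poisson}(r\ell/e^2)\le3r)\le e^{-r}$. ∎

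## 3. The interpolation

Take $A=560$, so that $(\log n)^A=L^{70}$. If $k^2>3\ell m$, then $1-p\le n^{-3}$. Both random graphs then equal $\Gamma$ with probability at least $1-1/n$, and Theorem 1 is immediate. So assume $k^2\le3\ell m$. Under either alternative in (1),
$$m\ge L^{70},\qquad \frac km\le L^{-34},\qquad-\log(1-p)=\frac{k^2}m\big(1+O(L^{-34})\big).\tag{2}$$
Set
$$s_0=L^{-2},\qquad\xi=L^{-3},\qquad\eta=L^{-14},\qquad J=2L/\eta=2L^{15},\qquad\delta_0=L^{34}/m.$$

Let $V$ be the vertex set of $\Gamma$. Give each vertex $k$ *slots*. A *link* is a pair of slots whose vertices are adjacent in $\Gamma$. The *state* of a slot $x$ consists of a colour $c(x)\in[m]$ and a status, *active* or *blank*. We use two models.

* **Model I.** All colours are independent and uniform. Choose $\delta$ uniformly from $[\delta_0,2\delta_0]$, and then make each slot blank independently with probability $\delta$.
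* **Model II.** Each vertex independently receives a uniform sequence of $k$ distinct colours. All slots are active, and we put $\delta=0$.

Each link also gets two independent marks: it is *blocked* with probability $\beta$, and *sprinkled* with probability $1-e^{-s/m}$. A link is

* *matched* if its ends are active and have the same colour;
* *keyed* if it is matched and not blocked;
* *open* if it is keyed or sprinkled.

Let $G$ be the graph on $V$ formed by the open links. Let $h_{\rm I}(\beta,s)$ and $h_{\rm II}(\beta,s)$ be its connectivity probabilities in the two models.

Let $N$ be the number of components of $G$, and put $D=\{N=2\}$. Let $B$ be the set of *crossing* links, meaning those that join different components. Put $W=|B|/m$, and let $Y$ be the number of matched crossing links. In either model, the Margulis–Russo formula gives
$$\partial_sh=\mathbb E[1_DW],\qquad\partial_\beta h=-\beta^{-1}\mathbb E[1_DY].\tag{3}$$

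We apply Lemma 4 twice. First condition on everything except sprinkling, contract the keyed links, and give each link weight $s/m$. Then condition instead on everything except blocking, contract the sprinkled links, and give each matched link weight $\log(1/\beta)\ge1-\beta$. We find that w.o.p.
$$sW\le LN,\qquad(1-\beta)Y\le LN.\tag{4}$$

There are at most $n^3m$ links, so $W\le n^3$. In Model II, the number of matched links over an edge of $\Gamma$ is hypergeometric with mean at most $3\ell$, so $\mathbb EY^2=n^{O(1)}$. Negligible events therefore contribute negligibly to expectations of these variables. In particular,
$$\mathbb E[1_DW]=O(L/s)\qquad(0<s\le2).\tag{5}$$

The main estimates are the following. In both, $n^{-5}\le\beta\le1-n^{-5}$.

**Proposition 5.** *In Model I with $s=\beta$,*
$$\mathbb E[1_DY]\ge\beta\,\mathbb E[1_DW]-O(L^{-2}).$$

**Proposition 6.** *In Model II with $s=\beta+s_0$,*
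$$\mathbb E[1_DY]\le\beta\,\mathbb E[1_DW]+O\big(L^{-2}/(1-\beta)\big).$$

*Proof of Theorem 1 from these propositions.* Let $P=\mathbb P(\Gamma(m,k)\text{ is connected})$. In Model I, the set of active colours at each vertex can be extended at random to a uniform $k$-set. Hence
$$h_{\rm I}(0,0)\le P=h_{\rm II}(0,0)\le h_{\rm II}(0,s_0).$$

At $\beta=1$, both models are bond percolation with parameter $1-e^{-sk^2/m}$. Call its connectivity probability $g(s)$. By (3) and the propositions,
$$\frac d{d\beta}h_{\rm I}(\beta,\beta)\le O\Big(\frac{L^{-2}}\beta\Big),\qquad\frac d{d\beta}h_{\rm II}(\beta,\beta+s_0)\ge-O\Big(\frac{L^{-2}}{\beta(1-\beta)}\Big).$$

Changing $\beta$ or $s$ by $n^{-5}$ changes either function by $O(n^{-2})$, since there are at most $n^3m$ links and each is matched with probability at most $1/m$. Integrating over $[n^{-5},1-n^{-5}]$ therefore gives
$$g(1)-O(\ell L^{-2})\le P\le g(1+s_0)+O(\ell L^{-2}).$$

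By (3) and (5), $g'=O(L)$ on $[1/2,2]$. By (2), $\mathbb P(\Gamma_p\text{ is connected})=g(1+O(L^{-34}))$. The two probabilities thus differ by $O(1/L)$. ∎

In Sections 4–7, $\beta$ and $s$ are as in the relevant proposition.

## 4. Conditioning and recolouring

**Thin components.** Call the three components with the fewest crossing links *thin*, breaking ties by a fixed rule. If $N<3$, all components are thin. Let $\Theta$ be the sum, over thin components, of their numbers of crossing links. When (4) holds, each thin component has at most $6Lm/s$ crossing links. Thus
$$\mathbb E\Theta=O(Lm/s).\tag{6}$$

**Degrees.** Given a bipartition $(C,V\setminus C)$, the *degree* $d_y$ of a slot $y$ is its number of links to the other side. On $D$ we use the bipartition into components.

Put $d_*=\eta m/s$, and call $y$ *top* if $d_y\ge d_*$. In Model I, call $y$ *heavy* if $d_y\ge\eta m$. In Model II, heavy means top. All other slots are *light*. In both models, top slots are heavy, and light slots have degree less than $L^{-12}m$.

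Let $D_0=D\cap\{|B|\le Jd_*\}$. By (4), $D\setminus D_0$ has negligible probability. On $D_0$, each side has at most $J$ top slots.

**Conditioning on one component.** For $C\subset V$, let $\mathcal F_C$ record $\delta$, the states of slots in $C$, and the marks of links inside $C$. Write $\mathbb P_C$ for probability conditional on $\mathcal F_C$ and on the event that $C$ is a component. We do not condition on $D$, so the outside vertices remain independent. Exposing only the inside of a set to retain independence is also the device used in [2, Section 4].

For a slot $y$ outside $C$, let $\mu_y(a)$ count the active slots of colour $a$ in $C$ that are linked to $y$. Define
$$\rho_y=\frac1m\sum_{a\in[m]}\beta^{\mu_y(a)},\qquad z_y=\delta+(1-\delta)\rho_y.$$
In Model I, $z_y$ is the probability, given $\mathcal F_C$, that $y$ has no keyed link to $C$. In that model the outside slots, each with the marks of its links to $C$, are independent under $\mathbb P_C$, and
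$$\mathbb P_C(y\text{ is blank})=\frac\delta{z_y},\qquad\mathbb P_C(y\text{ is active with colour }a)\le\frac1{mz_y}.\tag{7}$$

Since $\sum_C\mathbb P(C\text{ is a component})\le n$, a property holding w.o.p. under every $\mathbb P_C$ holds w.o.p. for all components simultaneously.

**Recolouring.** In Model I, every colour is *admissible* for a slot. In Model II, a colour is admissible if no other slot of the same vertex has it.

An active slot $x$ in a component $C$ is *critical* if blanking it disconnects $G[C]$. It is *fragile* if more than $\xi m$ admissible recolourings of it disconnect $G[C]$. Given that $C$ is a component, both properties are determined by $\mathcal F_C$ and do not depend on $c(x)$.

**Lemma 7.** $\mathbb E[1_D\cdot\#\{\text{fragile slots}\}]=O(L^4/s)$.

*Proof.* Take a configuration $\omega\in D$ and an admissible recolouring of a slot $x$ that disconnects $G[C]$, where $C$ is its component. The resulting configuration $\omega'$ has the same probability as $\omega$, given $\delta$.

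The pieces of $C$ not containing the vertex of $x$ are components of $\omega'$. There is at least one such piece, and $\omega'$ has at most two other components. So one of these pieces is thin.

In $\omega$, that piece had a keyed link to $x$. Given $\omega'$, the piece and the link determine both $x$ and its old colour. Each $\omega'$ therefore arises in at most $\Theta(\omega')$ ways. Consequently
$$\xi m\,\mathbb E[1_D\cdot\#\{\text{fragile slots}\}]\le\mathbb E\Theta,$$
and (6) finishes the proof. ∎

On $D$, for an active slot $x$, let $A(x)$ be the set of admissible colours for $x$ that leave the components unchanged. Conditional on the components and on everything except $c(x)$, the colour $c(x)$ is uniform on $A(x)$. Moreover,
$$|A(x)|\ge m-k-\xi m-d_x\ge(1-2\xi)m\qquad\text{if $x$ is light and not fragile.}\tag{8}$$

For a crossing link $e=xy$ with active ends, define $A(x,e)\supseteq A(x)$ in the same way, but with $e$ forced to be blocked. Given the components, this set does not depend on $c(x)$ or $c(y)$.

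Condition on the components and on everything except $c(x)$ and the blocking mark of $e$. The colours in $A(x,e)$ then have equal weights, except that $c(y)$ has relative weight $\beta$. Hence
$$\mathbb P(e\text{ is matched}\mid\cdots)=\frac{\beta\,1\{c(y)\in A(x,e)\}}{|A(x,e)|-1+\beta}.\tag{9}$$

## 5. Top slots

We first need a deterministic count.

**Lemma 8.** *Let $G$ be a spanning subgraph of $\Gamma$ with a root in each component, and let $b>0$. There are at most $4Jn/b$ pairs $(v,C)$ such that:*

* *$C$ is a component of $G-v$ that contains a $G$-neighbour of $v$ and no root;*
* *$v$ has at least $b$ $\Gamma$-neighbours in $C$;*
* *at most $Jb$ edges of $\Gamma$ leave $C$.*

*Proof.* The set $C$ determines $v$, which is its only outside $G$-neighbour.

Any two of these sets are nested or disjoint. Indeed, suppose that $C$ and $C'$ intersect, with associated vertices $v$ and $v'$. If $v'\notin C$, then $C\subseteq C'$. If $v\notin C'$, then $C'\subseteq C$. Otherwise each of $v,v'$ is strictly closer to the root than the other, which is impossible.

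Let $T(C)$ be the set of $\Gamma$-neighbours of $v$ in $C$. For $u\in T(C)$, define the *rank* of $(u,C)$ to be the number of our sets $C'\supseteq C$ with $u\in T(C')$. These sets give distinct $\Gamma$-edges $uv'$ leaving $C$. So for fixed $C$ the ranks sum to at most $Jb$, and at least $b/2$ of them are at most $2J$.

For fixed $u$, the sets with $u\in T(C)$ form a chain, so their ranks are distinct. Thus at most $2Jn$ pairs $(u,C)$ have rank at most $2J$. The bound follows. ∎

**Lemma 9.** *In either model, for each $C\subset V$ and each slot $y$ outside $C$, let $K(y,C)$ be a set of at most $L^{34}$ colours. Suppose it is determined by $\mathcal F_C$ and the states of the slots other than $y$.*

*Then the following event has probability $O(L^{-3})$: $D_0$ holds, and some top slot $y$ is blank or has $c(y)\in K(y,C)$, where $C$ is the component not containing $y$.*

*Proof.* The $k$ slots of a vertex have equal degrees, so the event is empty unless $k\le J$. Assume $k\le J$. Then (1) gives $m\ge L^{70}\sqrt n$.

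For $v\in V$, let $\mathcal H_v$ record everything except the states of the slots of $v$ and the blocking marks of their links. Call $(v,C)$ a *candidate* if

* $C$ is a component of $G-v$ with no sprinkled link to $v$;
* each slot of $v$ has at least $d_*$ links to $C$;
* at most $Jd_*$ links leave $C$.

Being a candidate is determined by $\mathcal H_v$. So is the common value $z$ of $z_y$ for the slots $y$ of $v$.

Say that a slot *misses* $C$ if it has no keyed link to $C$. In Model I, given $\mathcal H_v$, the slots of $v$ miss $C$ independently, each with probability $z$. Model II is obtained from independent colours by conditioning on distinctness, an event of probability at least $1/2$. This at most doubles any probability. Also, in Model II all slots miss $C$ with probability at least $z^k(1-k^2/(mz))$, which is at least $z^k/2$ when $z\ge n^{-1/2}$.

For a candidate, let $q(v,C)$ be the probability, given $\mathcal H_v$, that $D$ holds, all slots of $v$ miss $C$, and some slot $y$ of $v$ is blank or has its colour in $K(y,C)$. Revealing $y$ last gives
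$$q(v,C)\le\lambda z^{k-1},\qquad\text{where }\lambda=O(kL^{34}/m)=O(L^{49}/m).\tag{10}$$
It suffices to bound $\mathbb E\sum q(v,C)$, summed over candidates. Put
$$\zeta(C)=\begin{cases}n^{-1/2}&\text{if }|C|\ge n/2,\\ s/L^4&\text{if }|C|<n/2.\end{cases}$$
In Model II we always have $\zeta(C)\ge n^{-1/2}$.

*Candidates with $z\ge\zeta(C)$.* By (10),
$$q(v,C)\le\frac{2\lambda}{\zeta(C)}\,\mathbb P(C\text{ is a component of }G\mid\mathcal H_v).$$
Each $C$ belongs to at most $J$ candidates, and belongs to none unless $|C|\ge d_*/k$. The graph $G$ has at most $nk/d_*$ components that large, and at most two of size at least $n/2$. The expected contribution is therefore
$$O\Big(\lambda J\Big(\sqrt n+\frac{L^4nk}{sd_*}\Big)\Big)=O\Big(\frac{L^{64}\sqrt n}m+\frac{L^{97}n}{m^2}\Big)=O(L^{-6}).$$

*Candidates with $z<\zeta(C)$.* Given $\mathcal H_v$, the vertex $v$ has a $G$-neighbour in $C$ with probability at least $1/2$. Since $q(v,C)$ is $\mathcal H_v$-measurable, we may restrict the sum to candidates for which this happens, losing a factor of at most $2$ in expectation.

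Root each component of $G$. If $G$ is connected, take the root to be a centroid of a spanning tree. In that case, for every other vertex $v$, the root's component in $G-v$ has at least $n/2$ vertices. There are three cases.

(a) *$C$ contains no root.* Lemma 8 with $b=d_*/k$ bounds the contribution by $4\lambda Jnk/d_*=O(L^{93}n/m^2)$.

(b) *$C$ contains a root and $|C|\ge n/2$.* There is at most one such $C$ for each $v$. As $k\ge2$, (10) bounds the contribution by $n\lambda n^{-1/2}=O(L^{49}\sqrt n/m)$.

(c) *$C$ contains a root and $|C|<n/2$.* Again there is at most one such $C$ for each $v$. Now $G$ is disconnected, so some thin component $C_1$ does not contain $v$. It is a component of $G-v$, different from $C$, with no sprinkled link to $v$.

On the event defining $q(v,C)$, the set $V\setminus C$ is connected, so some link from $v$ to $C_1$ is keyed. For any one such link, the probability given $\mathcal H_v$ that it is keyed and the other $k-1\ge1$ slots of $v$ miss $C$ is at most $2z/m$. Thus
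$$q(v,C)\le\frac{2s}{L^4m}\,\#\{\text{links from $v$ to }C_1\}.$$
The sum over $v$ is at most $2s\Theta/(L^4m)$, which has expectation $O(L^{-3})$ by (6).

All contributions are $O(L^{-3})$. ∎

## 6. Proof of Proposition 6

Work in Model II. Outside an event of probability $O(L^{-3})$, the event $D$ implies the following three statements.

1. *There are at most $L^9$ fragile slots.* This follows from Lemma 7, the bound $s\ge L^{-2}$, and Markov's inequality.

2. *No top slot has the colour of a top or fragile slot on the other side.* Apply Lemma 9, taking $K(y,C)$ to be the set of colours of the top or fragile slots in $C$. Take it to be empty if $G[C]$ is disconnected or there are more than $L^{34}$ such slots.

3. *No matched crossing link has two light fragile ends.* Fix $C$ with $|C|\ge n/2$. Under $\mathbb P_C$, condition on the colours of all slots except a light outside slot $y$. At least $m-k-d_y\ge m/2$ colours of $y$ have the maximum weight $1$, so any given colour has probability at most $2/m$. If $C$ has at most $L^9$ fragile slots, the probability that a light one is matched to a light outside slot is therefore at most
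$$L^9\cdot L^{-12}m\cdot\frac2m=2L^{-3}.$$
There are at most two components of size at least $n/2$, and on $D$ there is at least one.

By (4), the exceptional event contributes $O(L^{-2}/(1-\beta))$ to $\mathbb E[1_DY]$. Outside it, every matched crossing link has an end that is light and not fragile.

For each crossing link having such an end, let $x$ be the first such end in a fixed ordering of the slots. This choice is determined by the information conditioned on in (9). By (8) and (9), these links contribute at most
$$\frac{\beta\,\mathbb E[1_D|B|]}{(1-2\xi)m-1}=(1+O(\xi))\,\beta\,\mathbb E[1_DW].$$
Since $\beta\le s$, (5) gives $\xi\beta\,\mathbb E[1_DW]=O(L^{-2})$. ∎

## 7. Proof of Proposition 5

Work in Model I. Here $s=\beta$ may be very small, so (4) permits large cuts. The blank slots let us show that such cuts are rarely dense. Define the $\mathcal F_C$-measurable quantities
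$$Q(C)=\sum_{y\text{ outside }C}\Big(\frac1{z_y}-1\Big),\qquad\Pi(C)=\sum_{\substack{y\text{ outside }C\\ y\text{ heavy}}}\frac1{mz_y}.$$

**Lemma 10.** *Outside an event of probability $O(L^{-3})$, the event $D$ implies:*

(i) *there are at most $L^{-31}m$ critical slots;*

(ii) *both components satisfy $\delta Q(C)\le2L^3$, and hence $Q(C)\le2L^{-31}m$;*

(iii) *there are $O(L^{-17}m)$ heavy slots, and both components satisfy $\Pi(C)=O(L^{-17})$.*

*Proof.* For $j=1,2$, let $Z_j$ count the slots whose status is pivotal for $\{N\le j\}$. The Margulis–Russo formula gives
$$\mathbb E[Z_j\mid\delta]=-\frac d{d\delta}\mathbb P(N\le j\mid\delta).$$
Averaging over $\delta$ yields $\mathbb EZ_j\le1/\delta_0=L^{-34}m$. On $D$, every critical slot is counted by $Z_2$, so (i) follows from Markov's inequality.

Given $\delta$, the status of a slot is independent of whether it is pivotal. The expected number of blank slots counted by $Z_1$ is therefore at most $2\delta_0\mathbb EZ_1\le2$. This number is at most $L^3$, except with probability $2L^{-3}$.

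Let $U(C)$ count the blank slots outside $C$ that would have a keyed link to $C$ if activated. On $D$, all of them are counted by $Z_1$. Under $\mathbb P_C$, the variable $U(C)$ is a sum of independent indicators with mean
$$\sum_y\frac{\delta(1-\rho_y)}{z_y}\ge\delta Q(C).$$
If $\delta Q(C)>2L^3$, Chernoff's bound gives $U(C)>L^3$ w.o.p. This proves (ii).

For (iii), first suppose that $\beta>1/2$. On $D_0$ there are then at most $2|B|/(\eta m)=O(L/\eta)$ heavy slots, which suffices by (2).

Now suppose that $\beta\le1/2$. Condition on a component $C'$ satisfying (ii), and take a heavy slot $y$ in $C'$. At most $Q(C')$ slots outside $C'$ have $z$-value below $1/2$. So we can choose $\lceil\eta m/2\rceil$ outside slots linked to $y$ with $z$-values at least $1/2$.

Expose the chosen slots in turn. By (7), each is blank or repeats an earlier colour with conditional probability at most $2\delta+\eta\le1/4$. So w.o.p. their active colours include at least $\eta m/4$ distinct values. The same choice works for all slots of a vertex, so a union bound over at most $n$ vertices covers all heavy $y$.

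On $D$, this says that, relative to the opposite component $C$,
$$\frac1{z_y}-1\ge1-z_y\ge(1-\delta)(1-\beta)\frac\eta4\ge\frac\eta{10}.$$
Hence at most $10Q(C)/\eta=O(L^{-17}m)$ slots outside $C$ are heavy.

In both ranges of $\beta$, the bound on $\Pi$ follows from $m\Pi(C)\le Q(C)+\#\{\text{heavy slots}\}$. ∎

Two active heavy slots on the same side *collide* if they have the same colour. On $D$, call a slot *bad* if it is

* blank; or
* light and fragile; or
* not top, and collides with another slot.

**Lemma 11.** *There is an event $\mathcal E\subseteq D_0$ with $\mathbb P(D\setminus\mathcal E)=O(L^{-3})$ on which the conclusions of Lemma 10 hold and, on each side, the heavy slots that are not bad have distinct colours. Moreover,*
$$\mathbb E\Big[1_{\mathcal E}\sum_{y\text{ bad}}d_y\Big]=O(L^{-10}m/s).$$

*Proof.* Apply Lemma 9 with $K(y,C)$ the set of colours of the other top slots outside $C$, taken to be empty if there are more than $J$ of them. We may then assume that no top slot is blank and that no two top slots collide. This gives the assertion about distinct colours.

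By Lemma 7, the light fragile slots contribute at most $\eta m\cdot O(L^4/s)=O(L^{-10}m/s)$ to the expectation.

For the other bad slots, work under $\mathbb P_C$. Assume that at most $Jd_*$ links leave $C$, and that $Q(C)$ and $\Pi(C)$ satisfy the bounds of Lemma 10. For a slot $y$ outside $C$, put $u_y=d_y/d_*$ if $y$ is not top, and $u_y=0$ otherwise. Then $u_y\le1$ and $\sum u_y\le J$.

By (7), the sum of $u_y$ over blank slots has mean at most $\delta J+\delta Q(C)\le3L^3$. By Chernoff's bound, it is at most $6L^3$ w.o.p.

Let $X$ be the sum of $u_y$ over outside slots involved in a collision. Pair up these slots within each colour class, omitting one of least weight if the class has odd size. This gives disjoint colliding pairs of total weight at least $2X/3$.

We have $e^t\le1+4t$ on $[0,2]$. Expanding the product over these pairs, and then summing over all matchings $M$ of the heavy outside slots, gives
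$$\mathbb E_Ce^{2X/3}\le\sum_M\prod_{yy'\in M}4(u_y+u_{y'})\,\mathbb P_C(y,y'\text{ collide})\le\exp\big(4J\,\Pi(C)\big)\le2.$$
Here we used the independence of disjoint pairs, and the bound $\sum_{y'\ne y}\mathbb P_C(y,y'\text{ collide})\le\Pi(C)$ from (7). Thus $X\le L$ w.o.p.

Include these two bounds, for both components, in $\mathcal E$. The blank slots and the colliding slots that are not top then have total degree $O(L^3d_*)=O(L^{-11}m/s)$. ∎

We now finish the proof of Proposition 5. On $D$, write each crossing link as $e=xy$ with $d_x\le d_y$, breaking ties by a fixed order. Call it *good* if both ends are active and $c(y)\in A(x,e)$. By (9),
$$\mathbb E[1_DY]\ge\frac\beta m\,\mathbb E[1_D\cdot\#\{\text{good links}\}].$$
Since $s=\beta$, it suffices to prove that
$$\mathbb E[1_D\cdot\#\{\text{crossing links that are not good}\}]=O(L^{-2}m/s).\tag{11}$$

By (4), the event $D\setminus\mathcal E$ contributes $O(L^{-3}\cdot Lm/s)$, as required. On $\mathcal E$, every crossing link belongs to one of four classes.

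1. *One end is bad.* These links contribute $O(L^{-10}m/s)$ by Lemma 11.

2. *$y$ is heavy, and $x$ is heavy or critical.* There are at most $2|B|/(\eta m)$ choices of $y$. By Lemma 10, there are $O(L^{-17}m)$ choices of $x$. So there are $O(L^{-3}|B|)$ such links.

3. *Both ends are active, light and not fragile.* We bound this contribution on all of $D$. Condition on the components and on everything except $c(y)$. Then $c(y)$ is uniform on $A(y)$, while $A(x,e)$ is fixed. By (8), the link fails to be good with probability at most $3\xi$. The contribution is at most $3\xi\,\mathbb E[1_D|B|]$.

4. *Neither end is bad, $y$ is heavy, and $x$ is light and not critical.* No recolouring of $x$ disconnects its own side. So if $e$ is not good, there is another crossing link $xy'$ with $y'$ active and $c(y')=c(y)$.

   If $y'$ is bad, the link $xy'$ determines $y$, by the distinctness in Lemma 11. There are at most $\sum_{y'\text{ bad}}d_{y'}$ such links $e$, and they contribute $O(L^{-10}m/s)$.

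   Otherwise, the same distinctness shows that $y'$ is light, and it is not fragile. We count the triples $(x,y,y')$ on all of $D$, requiring only that $x$ is light, that $y'\ne y$ is active, light and not fragile, and that both links cross. There are at most $|B|\eta m$ such triples. Conditioning on the components and on everything except $c(y')$, we see from (8) that each has $c(y')=c(y)$ with probability at most $2/m$. Their contribution is at most $2\eta\,\mathbb E[1_D|B|]$.

By (5), $\mathbb E[1_D|B|]=O(Lm/s)$, so all four contributions are $O(L^{-2}m/s)$. This proves (11), and completes the proofs of Proposition 5 and Theorem 1. ∎

## 8. Sharpness

*Proof of Proposition 2.* Choose $\omega\to\infty$ so slowly that $\omega\le\log m$ and $nm^{-k}e^{-k\omega}\to\infty$. Put
$$b=\lceil(m/k)(\log m+\omega)\rceil=o(n).$$
Let $\Gamma$ consist of a clique on $b$ vertices, completely joined to an independent set of $n-b$ vertices.

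For fixed $k$, the graph $K_b(m,k)$ is connected with probability tending to $1$ whenever $kb/m-\log m\to\infty$ ([5]; see also [2, Section 1.2]). The expected number of keys absent from the clique is at most $me^{-kb/m}\le e^{-\omega}$. So, with probability tending to $1$, the key graph on the clique is connected and holds every key. In that case $\Gamma(m,k)$ is connected.

In $\Gamma_p$, the other $n-b$ vertices are isolated independently, each with probability
$$(1-p)^b=(1+o(1))\,m^{-k}e^{-k\omega}.$$
By the choice of $\omega$, at least one is isolated with probability tending to $1$. ∎

For $k=2$, Theorem 1 and Proposition 2 determine, up to a polylogarithmic factor, how large the pool must be for the independent-edge model to predict connectivity on every graph. For fixed $k\ge3$, the range between $n^{1/k}$ and $\sqrt n$ remains open. We conjecture that $m\ge n^{1/k}(\log n)^{A}$ suffices for every $k$, with a suitable absolute constant $A$.
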